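\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\znum}{\mathbb{Z}}
\newcommand{\nnum}{\mathbb{N}}
\newcommand{\rnum}{\mathbb{R}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\BM}{\mathbb{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\wc}{\stackrel{\mathcal{D}}{\Longrightarrow}}
\newcommand{\ip}{\stackrel{\pro}{\longrightarrow}}
\DeclareMathOperator{\re}{Re}

\title{The invariance principle for Markov chains with a normal transition operator: counterexamples and a sharp spectral criterion}
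\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which spectral conditions imply the weak invariance principle for additive functionals of stationary Markov chains with a normal transition operator. The condition of Gordin and Lifshitz gives the central limit theorem for these chains, and by the theorem of Kipnis and Varadhan it gives the functional form for reversible ones. We show that the functional form is false for normal chains, already for a bounded function of an irreducible chain on a countable space and for a biased random walk on the circle. We then characterize all regular weights whose integrability against the spectral measure restores it. Under the Gordin--Lifshitz condition alone, we prove that the invariance principle holds outside a set of sample sizes of logarithmic density zero, and we identify exactly how large this set can be. As an application, self-normalized confidence intervals of integral type remain valid under this condition, whereas the size of the CUSUM test can tend to one along a subsequence.
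\end{abstract}

\section{Introduction}\label{sec1}

Let $\{\xi_t\,|\,t\in\znum\}$ be a stationary ergodic Markov chain with transition operator $P$, and let $S_n=\sum_{t=0}^{n-1}f(\xi_t)$ for a centered square integrable function $f$. The chain is called normal if $PP^*=P^*P$. Reversible chains and random walks on compact abelian groups are the standard examples. For such chains, Gordin and Lifshitz \cite{GL81} found that $n^{-1/2}S_n$ is asymptotically normal as soon as the spectral measure $\mu_f$ of $f$ satisfies
\begin{equation}\label{GL}
\int\frac{\mu_f(dz)}{|1-z|}<\infty ; \tag{GL}
\end{equation}
proofs are given in \cite{BI95,GP11}. For reversible chains, Kipnis and Varadhan \cite{KV86} proved under the same condition that the whole partial sum process converges to a Brownian motion. This stronger statement is what change point tests and self-normalized procedures usually assume.

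It is natural to ask whether \eqref{GL} gives the functional form for every normal chain. Accounts of the subject state the functional theorem for reversible chains and only the ordinary one for normal chains \cite{CP12,GP11,Pel20}; see also \cite{DM25,CL26} for recent work. We know of neither a proof nor a counterexample. The invariance principle is available under two stronger assumptions. One is the $H_{-1}$ condition for the symmetrized operator, treated by forward--backward martingales in \cite{Wu99,SVY00,CL16}. The other is the condition of Maxwell and Woodroofe \cite{MW00}, treated in \cite{PU05,CM14}. Logarithmic reinforcements of \eqref{GL} were studied in \cite{DL01,Cuny11}.

The known negative results do not decide the question. The examples in \cite{PU05,Vol10} concern general Markov operators and destroy the central limit theorem itself. The examples in \cite{DL01,CP12} are normal, but concern almost sure statements and the chain started at a point. Stationary processes that satisfy the central limit theorem but not its functional form were constructed in \cite{VS00,GV14}, outside the present spectral setting.

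In this paper, we answer the question in the negative and describe what holds instead. Section \ref{sec2} introduces the setting, Section \ref{sec3} contains the main results, and Section \ref{sec4} draws the consequences for inference. There are three main contributions.

\begin{enumerate}[wide,labelindent=0pt]
\item \textbf{Counterexamples in classical models.} Condition \eqref{GL} does not imply tightness of the partial sum process. Tightness can fail for a bounded function of an irreducible, aperiodic, positive recurrent chain on a countable space (Theorem \ref{thm:thin}). For every biased simple random walk on the circle with an irrational step, it fails for a generic continuous function satisfying \eqref{GL} (Theorem \ref{thm:circle}).

\item \textbf{A necessary and sufficient condition on spectral weights.} Theorems \ref{thm:K} and \ref{thm:weights} identify all regular weights $w$ for which $\int w\,d\mu_f<\infty$ implies the invariance principle. They are the weights that force $f$ to be the sum of an $H_{-1}$ function and a Maxwell--Woodroofe function. Sufficiency follows by combining the two known methods. The new part is necessity, which shows that no condition of this form can go beyond their sum.

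\item \textbf{The exact size of the set of bad sample sizes.} Under \eqref{GL} alone, the invariance principle holds once $n$ avoids a union of dyadic blocks on which $\sum 1/(n\log n)$ converges. Conversely, it can fail along any infinite union of this kind (Theorem \ref{thm:thin}). In $L^p[0,1]$, $p<\infty$, it holds without exceptions (Theorem \ref{thm:Lp}).
\end{enumerate}

The proofs are collected in the appendix. Apart from textbook facts, they use only the invariance principle for stationary ergodic martingale differences.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_2$ for the $L^2$ norm of a function on the state space or of a random variable, and $\disc=\{z\in\mathbb{C}:|z|\le1,\ z\ne1\}$. For a sequence $(x_k)$ we put $x_n^*=\max_{0\le k\le n}|x_k|$. The level of an integer $n\ge2$ is $\ell(n)=\lceil\log_2n\rceil$. The symbol $\BM$ stands for a standard Brownian motion on $[0,1]$, and $\wc$ and $\ip$ stand for convergence in distribution and in probability. The letter $C$ denotes a constant whose value may change.

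\section{Spectral conditions}\label{sec2}

\subsection{Normal Markov chains}

Let $\m$ be the law of $\xi_0$, and suppose that $P$ is normal on the complex space $L^2(\m)$, with spectral resolution $\Pi$. For a real $f\in L^2(\m)$ with mean zero, the spectral measure $\mu_f(B)=\|\Pi(B)f\|_2^2$ is carried by $\disc$, by ergodicity. We describe a point $z\in\disc$ by
\[
r(z)=|1-z|,\qquad \delta(z)=\frac{1-\re z}{|1-z|}\in[r(z)/2,\,1].
\]
Thus $\delta=1$ on the real axis and $\delta=r/2$ on the unit circle. Small values of $\delta$ correspond to a tangential approach to the point $1$. We split $\disc$ into the shells
\[
D_j=\{z\in\disc:2^{-j}<r(z)\le2^{1-j}\},\qquad j\ge0,
\]
and set $\nu_f(dz)=\mu_f(dz)/r(z)$ and $\|f\|_\circ^2=\nu_f(\disc)$. Condition \eqref{GL} says that $\|f\|_\circ<\infty$. The limiting variance is then
\[
\sigma^2=\int\frac{1-|z|^2}{|1-z|^2}\,\mu_f(dz).
\]

\begin{definition}[admissible pair]
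We call $(P,f)$ \emph{admissible} if the chain is stationary, ergodic and normal, and $f\in L^2(\m)$ is real, centered and satisfies \eqref{GL}. We call an admissible pair \emph{countable} if, in addition, the chain is irreducible, aperiodic and positive recurrent on a countable space and $\sigma^2>0$.
\end{definition}

Let $\{W_n(\eta)\}_{\eta\in[0,1]}$ be the polygonal line through the points $(k/n,S_k/\sqrt n)$, $0\le k\le n$. By \emph{the invariance principle} we mean that $W_n\wc\sigma\BM$ in $C[0,1]$ under the stationary law. It forces $S_n^*/\sqrt n$ to be bounded in probability.

\subsection{Two classical sufficient conditions}

In the above notation, the $H_{-1}$ condition reads
\begin{equation}\label{H}
\|f\|_{-1}^2:=\int\frac{\mu_f(dz)}{1-\re z}=\int\frac{d\nu_f}{\delta}<\infty .
\end{equation}
It coincides with \eqref{GL} for reversible chains. The Maxwell--Woodroofe condition is $\sum_n n^{-3/2}\|\E(S_n|\xi_0)\|_2<\infty$. Since $|1+z+\dots+z^{n-1}|$ is at most $\min(n,2/r)$, and at least $n/2$ when $nr\le1$, it is equivalent to
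\begin{equation}\label{MW}
\sum_{j\ge0}\nu_f(D_j)^{1/2}<\infty .
\end{equation}
So \eqref{H} restricts the direction from which spectral mass approaches $1$, and \eqref{MW} restricts how that mass is spread over the shells.

\section{Main results}\label{sec3}

We state the assumptions in Section \ref{sec31} and explain the source of the failure by an example in Section \ref{sec32}. The spectral criterion follows in Section \ref{sec33}. Section \ref{sec34} describes what remains true under \eqref{GL} alone, and Section \ref{sec35} treats random walks on the circle.

\subsection{Technical assumptions}\label{sec31}

Let $\mu$ be a finite measure on $\disc$, and write $\nu=\mu/r$.

\begin{assumption}\label{as:K}
There is a summable sequence $\tau_j\ge0$ such that
\[
\sum_{j\ge0}\int_{D_j}\frac{d\nu}{\delta+\tau_j}
=\sum_{j\ge0}\int_{D_j}\frac{\mu(dz)}{1-\re z+\tau_j|1-z|}<\infty .
\]
\end{assumption}

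For $\mu=\mu_f$, this assumption implies \eqref{GL}. It holds under \eqref{H}, with $\tau_j=0$, and under \eqref{MW}, with $\tau_j=\nu_f(D_j)^{1/2}$. We will compare it with conditions of the form $\int w\,d\mu_f<\infty$.

\begin{definition}[regular weight]
A Borel function $w:\disc\to(0,\infty)$ is a \emph{regular weight} if $w\ge1/r$ and if for every $c\ge1$ there is a constant $C$ such that
\[
w(z')\le Cw(z)\qquad\text{whenever}\quad r(z)/c\le r(z')\le c\,r(z)\quad\text{and}\quad\delta(z')\ge\delta(z)/c .
\]
\end{definition}

The first requirement ensures \eqref{GL}. The second says that $w$ varies moderately and does not favor tangential points over less tangential ones. If $\omega:(0,\infty)\to[1,\infty)$ is nondecreasing and $\omega(2x)\le C\omega(x)$, then $\omega(1/r)/r$ and $\omega(1/\delta)/r$ are regular. Sums and minima of two regular weights are regular.

\subsection{An illustrative example}\label{sec32}

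Consider a chain that moves between a hub and a family of cycles. From the hub it enters the $l$th cycle, of length $N_l$, at a uniform position with a small probability $q_l$. It then moves around the cycle at unit speed, and returns to the hub after a geometric time of order $N_l$. The characters of the cycles are eigenfunctions, and the chain is normal.

Take $f=g-Pg$, so that $S_k$ equals a martingale plus $g(\xi_0)-g(\xi_k)$. On the $l$th cycle let $g$ have a single peak, of height $H_l$. The peak is met after about $1/q_l$ steps, so it destroys tightness if $q_lH_l^2\to\infty$. Rare large values of a transfer function are also the mechanism in \cite{VS00,GV14}. The issue here is to make them compatible with \eqref{GL}.

Because the motion is a rotation, the contribution of the cycle to $\|f\|_\circ^2$ is of order $q_l$ times the squared $H^{1/2}$ seminorm of $g$. The Sobolev space $H^{1/2}$ does not embed in $L^\infty$. A peak made of about $l$ equal bumps at different dyadic scales contributes only about $q_lH_l^2/l$. This is summable over a sparse set of $l$ even though $q_lH_l^2\to\infty$.

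To reach the exact criterion we must also be able to place spectral mass at prescribed values of $\delta$. We do this by adding backward jumps on the cycles, with a separate intensity at each dyadic scale. The intensities are drawn at random from the given spectral measure.

\subsection{Weak convergence}\label{sec33}

Let $M_k$ be the martingale of Lemma \ref{lem:mart}, which has stationary ergodic increments of variance $\sigma^2$. Our first main result shows that Assumption \ref{as:K} is the dividing line.

\begin{thm}\label{thm:K}\hfill
\begin{enumerate}[label=(\alph*)]
\item If $(P,f)$ is admissible and $\mu_f$ satisfies Assumption \ref{as:K}, then
\[
\Big\|\max_{k\le n}|S_k-M_k|\Big\|_2=o(\sqrt n),
\]
and the invariance principle holds.
\item Let $\mu$ be a finite measure on $\disc$ with $\int d\mu/r<\infty$ that violates Assumption \ref{as:K}. Then there is a countable admissible pair such that $S_n^*/\sqrt n\ip\infty$ along a subsequence and
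\[
\int w\,d\mu_f\le C_w\int w\,d\mu
\]
for every regular weight $w$, where $C_w$ depends only on $w$.
\end{enumerate}
\end{thm}

The example in (b) satisfies every regular integrability condition that $\mu$ does. We do not claim that its spectral measure equals $\mu$, or that Assumption \ref{as:K} is necessary for each individual chain. For spectral conditions, however, we obtain an equivalence.

\begin{thm}\label{thm:weights}
For a regular weight $w$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The invariance principle holds for every admissible pair with $\int w\,d\mu_f<\infty$.
\item There are a constant $C$ and a summable sequence $\tau_j\ge0$ such that
\[
\frac1{w(z)}\le C(1-\re z)+\tau_j|1-z|\qquad\text{for all }j\ge0\text{ and }z\in D_j .
\]
\end{enumerate}
If (ii) fails, then (i) fails for a countable pair.
\end{thm}

\begin{corollary}\label{cor}
Let $\omega:(0,\infty)\to[1,\infty)$ be nondecreasing with $\omega(2x)\le C\omega(x)$.
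\begin{enumerate}[label=(\alph*)]
\item The condition $\int\omega(1/r)\,d\nu_f<\infty$ implies the invariance principle for all admissible pairs if and only if $\sum_j1/\omega(2^j)<\infty$.
\item The condition $\int\omega(1/\delta)\,d\nu_f<\infty$ implies the invariance principle for all admissible pairs if and only if $\inf_{x\ge1}\omega(x)/x>0$.
\end{enumerate}
\end{corollary}

\begin{remark}[Comparison with earlier conditions]
By (a), inserting a factor $\log(1/r)$, or even $\log(1/r)\log\log(1/r)$, into \eqref{GL} near $z=1$ is not enough. The factor $\log(1/r)(\log\log(1/r))^{1+\epsilon}$ is enough. By (b), no weaker angular weight can replace the one in \eqref{H}.

The test in (a) is also exact for the invariance principle started from almost every point, the problem considered in \cite{DL01,Cuny11}. If the series converges, then \eqref{MW} holds by the Cauchy--Schwarz inequality, and the Maxwell--Woodroofe condition implies this quenched principle \cite[Theorem 2.7]{CM14}. If it diverges, then even the stationary version can fail.
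\end{remark}

\subsection{For which sample sizes can the invariance principle fail?}\label{sec34}

\begin{definition}[thin set]
A set $\Ex\subset\nnum$ of levels is \emph{thin} if $\sum_{l\in\Ex}1/l<\infty$.
\end{definition}

Equivalently, $\sum1/(n\log n)$ converges over $\{n:\ell(n)\in\Ex\}$. By Kronecker's lemma, this set of sample sizes has logarithmic density zero. Our second main result is that the thin sets are exactly the possible exceptional sets.

\begin{thm}\label{thm:thin}\hfill
\begin{enumerate}[label=(\alph*)]
\item For every admissible pair there is a thin set $\Ex$ such that
\[
n^{-1/2}\max_{k\le n}|S_k-M_k|\ip0\qquad\text{and}\qquad W_n\wc\sigma\BM\ \text{ in }C[0,1]
\]
as $n\to\infty$ with $\ell(n)\notin\Ex$. Along the full sequence, $\|S_n^*\|_2=o(\sqrt{n\log n})$.
\item Let $\Ex\subset\nnum$ be infinite, and let $y_l\ge1$ satisfy $\sum_{l\in\Ex}y_l^2/l<\infty$. Then there is a countable admissible pair with $f$ bounded such that
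\[
\frac{S_n^*}{y_{\ell(n)}\sqrt n}\ip\infty\qquad\text{as }n\to\infty\text{ with }\ell(n)\in\Ex .
\]
\end{enumerate}
\end{thm}

With $y_l=1$, part (b) shows that every infinite thin set is exceptional for some chain. It also shows that the order $o(\sqrt{n\log n})$ in (a) is optimal. Indeed, given $\gamma_l\to0$, one may take $y_l=\max(1,\gamma_l\sqrt l)$ and a sufficiently sparse $\Ex$.

The peaks responsible for the failure are narrow, and integral norms do not detect them.

\begin{thm}\label{thm:Lp}
For every admissible pair and every $1\le p<\infty$, we have $(W_n,W_n(1))\wc(\sigma\BM,\sigma\BM(1))$ in $L^p[0,1]\times\rnum$ as $n\to\infty$.
\end{thm}

\subsection{Random walks on the circle}\label{sec35}

The failure does not require a specially designed chain. Fix an irrational $\beta$ and $\varrho\in(1/2,1)$, and consider on $\rnum/\znum$, with Lebesgue measure, the ergodic normal operator
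\[
Pf(x)=\varrho f(x+\beta)+(1-\varrho)f(x-\beta).
\]
Let $\mathcal{X}$ be the Banach space of real, continuous, centered functions satisfying \eqref{GL}, with norm $\|f\|_\infty+\|f\|_\circ$. Every $f\in\mathcal{X}$ obeys the central limit theorem.

\begin{thm}\label{thm:circle}
The functions $f\in\mathcal{X}$ for which $S_n^*/\sqrt n$ is bounded in probability form a set of first category. In particular, the invariance principle fails for a generic $f\in\mathcal{X}$.
\end{thm}

For $\varrho=1/2$ the walk is reversible, and the invariance principle holds for every $f$ satisfying \eqref{GL}.

\section{Statistical consequences}\label{sec4}

Suppose we observe $X_t=\vartheta+f(\xi_t)$, $0\le t<n$, where $(P,f)$ is admissible, $\sigma>0$, and the mean $\vartheta$ is unknown. Let $\bar X_n$ be the sample mean. The bridge $B_n(\eta)=W_n(\eta)-\eta W_n(1)$ can be computed from the data. We write $\BM^\circ(\eta)=\BM(\eta)-\eta\BM(1)$ and fix $\alpha\in(0,1)$.

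\subsection{Confidence intervals}

The self-normalized intervals of Lobato \cite{Lob01} and Shao \cite{Shao10} are usually derived from the invariance principle. They remain valid when it fails in the way described above. Let $1\le p<\infty$, and let $\kappa$ be the $(1-\alpha)$-quantile of $|\BM(1)|/\|\BM^\circ\|_{L^p}$.

\begin{thm}\label{thm:ci}
The interval with endpoints $\bar X_n\pm\kappa\,n^{-1/2}\|B_n\|_{L^p}$ covers $\vartheta$ with probability tending to $1-\alpha$.
\end{thm}

\subsection{Testing for a change in the mean}

Procedures based on a supremum behave differently. Let $\hat\sigma_n\ip\sigma$, and consider the CUSUM test, which rejects the hypothesis of a constant mean when $\|B_n\|_\infty/\hat\sigma_n$ exceeds the $(1-\alpha)$-quantile of $\|\BM^\circ\|_\infty$.

\begin{thm}\label{thm:cusum}
The probability of a false rejection tends to $\alpha$ as $n\to\infty$ with $\ell(n)$ outside a thin set, and along the full sequence if $\mu_f$ satisfies Assumption \ref{as:K}. For every infinite thin set $\Ex$, there is a countable admissible pair with $f$ bounded for which this probability tends to $1$ as $n\to\infty$ with $\ell(n)\in\Ex$.
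\end{thm}

\appendix

\section{Preliminaries and maximal inequalities}\label{secA}

Throughout this section the chain is stationary, ergodic and normal, and all functions are real. We apply to $P$ only Borel functions with $\varphi(\bar z)=\overline{\varphi(z)}$, so $\varphi(P)$ preserves real functions. We write $S_k(f)$ when the function needs to be displayed.

\subsection{The approximating martingale}

The first lemma is the construction of Gordin and Lifshitz.

\begin{lemma}\label{lem:mart}
To every centered $f$ with $\|f\|_\circ<\infty$ one can assign, linearly in $f$, a martingale $M_k(f)$ with $M_0(f)=0$ and stationary ergodic increments of variance $\sigma^2$, such that
\begin{equation}\label{eq:doob}
\|M_n^*(f)\|_2\le3\sqrt n\,\|f\|_\circ .
\end{equation}
If $f=g-Pg$ with $g\in L^2(\m)$, then
\begin{equation}\label{eq:cob}
R_k(f):=S_k(f)-M_k(f)=g(\xi_0)-g(\xi_k).
\end{equation}
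\end{lemma}

\begin{proof}
For $f=g-Pg$, take the increments $g(\xi_t)-Pg(\xi_{t-1})$, $t\ge1$. Then \eqref{eq:cob} holds, and their variance is
\[
\|g\|_2^2-\|Pg\|_2^2=\int\frac{1-|z|^2}{|1-z|^2}\,\mu_f(dz)\le2\|f\|_\circ^2 .
\]
The functions $\Pi(\{r>\epsilon\})f$ are of this form and tend to $f$ in $\|\cdot\|_\circ$ as $\epsilon\to0$. Hence the increments extend by continuity. Doob's inequality gives \eqref{eq:doob}.
\end{proof}

The polygonal line through $(k/n,M_k/\sqrt n)$ converges in distribution to $\sigma\BM$ in $C[0,1]$ \cite[Theorem 23.1]{Bil68}. All positive results therefore reduce to bounds on $R_k(f)=S_k(f)-M_k(f)$.

\subsection{Two maximal inequalities}

The next bound is the forward--backward inequality of \cite{Wu99,SVY00,CL16}. We include its short proof.

\begin{lemma}\label{lem:fb}
Under \eqref{H}, $\|S_n^*(f)\|_2\le6\sqrt n\,\|f\|_{-1}$.
\end{lemma}

\begin{proof}
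By spectral truncation we may assume that $f=h-\frac12(P+P^*)h$ with $h\in L^2(\m)$. Put
\[
\Delta_t=h(\xi_t)-h(\xi_{t-1}),\qquad d_t^+=h(\xi_{t+1})-Ph(\xi_t),\qquad d_t^-=h(\xi_{t-1})-P^*h(\xi_t).
\]
Then $\|d_t^\pm\|_2\le\|\Delta_0\|_2=\sqrt2\,\|f\|_{-1}$ and
\[
2S_k(f)=\sum_{t=0}^{k-1}d_t^++\sum_{t=0}^{k-1}d_t^--\Delta_k+\Delta_0 .
\]
The $d_t^+$ are martingale differences, and the $d_t^-$ are martingale differences in reversed time. By Doob's inequality, the maxima over $k\le n$ of the two sums have norms at most $2\sqrt n\|\Delta_0\|_2$ and $4\sqrt n\|\Delta_0\|_2$. The last two terms contribute at most $2\sqrt n\|\Delta_0\|_2$. This gives the constant $4\sqrt2<6$.
\end{proof}

For $\|f\|_\circ<\infty$, define
\[
f_j=\Pi(D_j)f,\qquad f_{>l}=\sum_{j>l}f_j,\qquad a_j=\nu_f(D_j),\qquad g_j=(I-P)^{-1}f_j,
\]
and $G_{j,l}=\max_{0\le k\le2^l}|g_j(\xi_k)|$. The last bound below is the form that the inequality of Peligrad and Utev \cite{PU05} takes on one shell.

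\begin{lemma}\label{lem:shell}
For all $j,l\ge0$,
\begin{align}
&\|g_j\|_2\le2^{j/2}a_j^{1/2},\qquad\text{and}\qquad \|G_{j,l}\|_2\le6\cdot2^{l/2}a_j^{1/2}\ \text{ if }j\le l,\label{eq:G}\\
&\|S^*_{2^l}(f_{>l})\|_2\le2^{l/2}\|f_{>l}\|_\circ,\qquad \|R^*_{2^l}(f_{>l})\|_2\le4\cdot2^{l/2}\|f_{>l}\|_\circ,\label{eq:tail}\\
&\|S_{2^l}^*(f_j)\|_2\le15\cdot2^{l/2}a_j^{1/2}.\label{eq:one}
\end{align}
\end{lemma}

\begin{proof}
The spectral theorem gives $\|g_j\|_2^2\le2^ja_j$ and $\|f_j\|_2^2\le2^{1-j}a_j$. By \eqref{eq:cob} and \eqref{eq:doob},
\[
\|G_{j,j}\|_2\le\|g_j\|_2+2^j\|f_j\|_2+\|M^*_{2^j}(f_j)\|_2\le(4+\sqrt2)\,2^{j/2}a_j^{1/2}.
\]
For $j\le l$, the variable $G_{j,l}$ is the maximum of $2^{l-j}$ variables distributed as $G_{j,j}$, which proves \eqref{eq:G}.

Next, $\|S^*_{2^l}(f_{>l})\|_2\le2^l\|f_{>l}\|_2$ and $\|f_{>l}\|_2^2\le2^{-l}\|f_{>l}\|_\circ^2$. Together with \eqref{eq:doob}, this proves \eqref{eq:tail}.

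Finally, \eqref{eq:one} follows from \eqref{eq:doob}--\eqref{eq:G} if $j\le l$, and from \eqref{eq:tail} applied to $f_j$ if $j>l$.
\end{proof}

We also need the standard triangle inequality for weak $L^2$.

\begin{lemma}\label{lem:weak}
Let $\psi_1,\dots,\psi_k\ge0$ be measurable functions on a space with a finite measure $\Lambda$, and suppose that $\Lambda(\psi_j>y)\le b_j/y^2$ for all $y>0$. Then
\[
\Lambda\Big(\sum_j\psi_j>\epsilon\Big)\le\frac4{\epsilon^2}\Big(\sum_jb_j^{1/2}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $F=\{\sum_j\psi_j>\epsilon\}$. Then
\[
\int_F\psi_j\,d\Lambda\le\int_0^\infty\min(\Lambda(F),b_j/y^2)\,dy=2(b_j\Lambda(F))^{1/2}.
\]
The sum over $j$ of the left-hand sides is at least $\epsilon\Lambda(F)$.
\end{proof}

\section{Proofs of the convergence statements}\label{secB}

\subsection{Proof of Theorem \ref{thm:K}(a)}

Let $I_j=\int_{D_j}(\delta+\tau_j)^{-1}d\nu_f$ and fix $J$. Split $f_{>J}=f'+f''$, where $f'$ is the spectral part of $f$ on $\bigcup_{j>J}\{z\in D_j:\delta(z)\ge\tau_j\}$. Then
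\[
\|f'\|_{-1}^2\le2\sum_{j>J}I_j,\qquad \nu_{f''}(D_j)\le2\tau_jI_j\le(\tau_j+I_j)^2\quad(j>J).
\]
Apply Lemma \ref{lem:fb} to $f'$, apply \eqref{eq:one} to each shell of $f''$, and use \eqref{eq:doob}. This gives
\[
\sup_n\frac{\|R_n^*(f_{>J})\|_2}{\sqrt n}\le C\Big\{\Big(\sum_{j>J}I_j\Big)^{1/2}+\sum_{j>J}(\tau_j+I_j)+\|f_{>J}\|_\circ\Big\},
\]
which tends to zero as $J\to\infty$.

For fixed $J$, we have $f-f_{>J}=g-Pg$ with $g\in L^2(\m)$. For every $c>0$,
\[
\E\max_{k\le n}g(\xi_k)^2\le c^2+(n+1)\int g^2\,1_{\{|g|>c\}}\,d\m .
\]
Hence $\|R_n^*(f-f_{>J})\|_2=o(\sqrt n)$ by \eqref{eq:cob}, and the assertion follows.\qed

\subsection{Proof of Theorem \ref{thm:thin}(a)}

Since $\sum_ja_j<\infty$, we have $\sum_{j\le l}a_j^{1/2}=o(\sqrt l)$. The bound on $\|S_n^*\|_2$ follows from \eqref{eq:tail} and \eqref{eq:one}.

Put $Y_l=2^{-l/2}\sum_{j\le l}G_{j,l}$. By \eqref{eq:cob} and \eqref{eq:tail},
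\begin{equation}\label{eq:RY}
2^{-l/2}R^*_{2^l}(f)\le2Y_l+o_{\pro}(1).
\end{equation}
The main step is to prove that
\begin{equation}\label{eq:series}
\sum_{l\ge1}\frac1l\,\pro(Y_l>\epsilon)<\infty\qquad\text{for every }\epsilon\in(0,1).
\end{equation}

Let $L$ be a power of two so large that $2L\,2^{-L/4}\le\epsilon/2$. Let $\Lambda$ be the product of $\pro$ and counting measure on $\{l:L\le l<2L\}$. For $0\le j<2L$, define on this product space
\[
\psi_j=\min(2^{-l/2}G_{j,l},1)\,1_{\{G_{j,l}>2^{L/4}\}}\,1_{\{j\le l\}} .
\]
The terms of $Y_l$ with $G_{j,l}\le2^{L/4}$ add up to at most $\epsilon/2$. If some term exceeds $1$, the corresponding $\psi_j$ equals $1$. Hence $Y_l>\epsilon$ implies $\sum_j\psi_j>\epsilon/2$.

Write $Z_j=G_{j,j}$. For $0<y<1$, a union bound and the summation of a geometric series give
\begin{align*}
\Lambda(\psi_j>y)&\le\sum_{l<2L}2^{l-j}\,\pro\big(Z_j>y2^{l/2},\ Z_j>2^{L/4}\big)\\
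&\le2^{1-j}\,\E\big[\min(Z_j^2/y^2,4^L)\,1_{\{Z_j>2^{L/4}\}}\big]\le\frac{b_{j,L}}{y^2},
\end{align*}
where
\[
b_{j,L}=2^{1-j}\,\E\big[\min(Z_j^2,4^L)\,1_{\{Z_j>2^{L/4}\}}\big].
\]
For $y\ge1$ we have $\Lambda(\psi_j>y)=0$. Lemma \ref{lem:weak} and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{eq:block}
\sum_{l=L}^{2L-1}\frac1l\,\pro(Y_l>\epsilon)\le\frac{16}{\epsilon^2L}\Big(\sum_{j<2L}b_{j,L}^{1/2}\Big)^2\le\frac{32}{\epsilon^2}\sum_{j<2L}b_{j,L}.
\end{equation}

For $x>0$, the sum of $\min(x^2,4^L)1_{\{x>2^{L/4}\}}$ over all powers of two $L$ is at most $4x^2$. Indeed, the terms with $2^L\le x$ add up to at most $2x^2$, and at most two such $L$ satisfy $2^{L/4}<x<2^L$. By \eqref{eq:G}, therefore, $\sum_Lb_{j,L}\le288\,a_j$. Summing \eqref{eq:block} over $L$ proves \eqref{eq:series}.

By \eqref{eq:series}, there is a sequence $\epsilon_l\downarrow0$ decreasing so slowly that $\sum_l(l\epsilon_l)^{-1}\pro(Y_l>\epsilon_l)<\infty$. Then $\Ex=\{l:\pro(Y_l>\epsilon_l)>\epsilon_l\}$ is thin, and $Y_l\ip0$ outside $\Ex$. Since $n^{-1/2}R_n^*\le\sqrt2\cdot2^{-l/2}R^*_{2^l}$ for $l=\ell(n)$, the conclusion follows from \eqref{eq:RY}.\qed

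\subsection{Proof of Theorem \ref{thm:Lp}}

We may assume that $p>2$. Let $l=\ell(n)$ and $[x]_p=(2^{-l}\sum_{k=0}^{2^l}|x_k|^p)^{1/p}$. The polygonal line through $(k/n,x_k)$, $k\le n$, has $L^p$ norm at most $2[x]_p$. For $j\le l$, H\"older's inequality and \eqref{eq:G} give
\[
\E\,[g_j(\xi_\cdot)]_p\le\E\Big([g_j(\xi_\cdot)]_2^{2/p}\,G_{j,l}^{1-2/p}\Big)\le6\cdot2^{l/2}\,2^{-(l-j)/p}a_j^{1/2}.
\]
The same bound holds for $\E|g_j(\xi_0)|=\E|g_j(\xi_n)|$. By \eqref{eq:cob} and \eqref{eq:tail},
\[
2^{-l/2}\,\E\big([R_\cdot(f)]_p+|R_n(f)|\big)\le C\sum_{j\le l}2^{-(l-j)/p}a_j^{1/2}+C\|f_{>l}\|_\circ .
\]
The right-hand side tends to zero because $\sum_ja_j<\infty$.\qed

\section{Construction of the counterexamples}\label{secC}

\subsection{A family of normal chains on a countable space}

Let $\Gamma$ be a countable index set. For each $\gamma\in\Gamma$, suppose we are given a finite nonempty set $A_\gamma$ of nonnegative integers, a number $q_\gamma>0$, and numbers $u_{\gamma j},c_{\gamma j}\ge0$ for $j\in A_\gamma$. We assume that
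\begin{equation}\label{eq:data}
\sum_{j}u_{\gamma j}\le\frac14\ \text{ for each }\gamma,\qquad \sum_\gamma q_\gamma2^{\max A_\gamma}\le\frac12,\qquad 0<\sum_{\gamma,j}q_\gamma c_{\gamma j}^2<\infty,
\end{equation}
and put $H_\gamma=\sum_jc_{\gamma j}$.

\begin{proposition}\label{prop:chain}
Under \eqref{eq:data}, there is a countable admissible pair with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\mu_f=\sum_{\gamma,j}\mu_{\gamma j}$, where $\mu_{\gamma j}$ has mass at most $256\,q_\gamma c_{\gamma j}^22^{-j}$ and is carried by
\[
\{z\in\disc:2^{-j-2}\le r(z)\le2^{2-j},\ \delta(z)\ge u_{\gamma j}/12\}.
\]
\item $\sup|f|\le4\sup_\gamma\sum_jc_{\gamma j}2^{-j}$.
\item Suppose that $n_k\to\infty$, $\lambda_k\to\infty$ and
\[
n_k\sum_{\gamma:\,H_\gamma\ge\lambda_k\sqrt{n_k}}q_\gamma\longrightarrow\infty .
\]
Then $\pro(S^*_{n_k}\ge\lambda_k\sqrt{n_k}/2)\to1$.
\end{enumerate}
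\end{proposition}

\begin{proof}
\emph{The chain.} Let $N_\gamma=2^{5+\max A_\gamma}$ and $\epsilon_\gamma=1/(4N_\gamma)$. The state space is the disjoint union of a hub $o$ and the cycles $\mathcal{C}_\gamma=\znum/N_\gamma\znum$.

From $o$, the chain moves to a uniform point of $\mathcal{C}_\gamma$ with probability $q_\gamma$, and it stays at $o$ with the remaining probability. From $x\in\mathcal{C}_\gamma$, it moves to $o$ with probability $\epsilon_\gamma$, and otherwise makes a step within the cycle. That step equals $-2^j$ with probability $u_{\gamma j}2^{-j}$, $j\in A_\gamma$, and $+1$ with the remaining probability $p_\gamma\ge3/4$.

The chain is irreducible and aperiodic. The measure with $\m(x)=4q_\gamma\m(o)$ for $x\in\mathcal{C}_\gamma$ is invariant, and it is finite by \eqref{eq:data}. So the chain is positive recurrent.

\emph{Normality.} The functions that are constant on each cycle form a $P$-invariant subspace. On it, $P$ acts as a chain on a star, which is reversible. The orthogonal complement has the orthogonal basis
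\[
e^{\im\theta x}1_{\mathcal{C}_\gamma}(x),\qquad \theta\in(2\pi/N_\gamma)\znum\cap(-\pi,\pi],\quad\theta\ne0 .
\]
These are eigenfunctions. Dropping the index $\gamma$, the eigenvalues are
\[
z_\theta=(1-\epsilon)Q(\theta),\qquad Q(\theta)=pe^{\im\theta}+\sum_ju_j2^{-j}e^{-\im2^j\theta}.
\]
Thus $P$ is an orthogonal sum of normal operators.

\emph{Location of the eigenvalues.} Let $s=|1-e^{\im\theta}|$, so that $2|\theta|/\pi\le s\le|\theta|$ and $s\ge16\epsilon$. Since $|1-e^{-\im2^j\theta}|\le2^js$ and $\sum_ju_j\le1/4$, we have $s/2\le|1-Q(\theta)|\le5s/4$. Consequently,
\[
|\theta|/4\le r(z_\theta)\le2|\theta| .
\]
For $j\in A$, let $\Theta_j$ be the set of frequencies with $2^{-j}<|\theta|\le2^{1-j}$. For $\theta\in\Theta_j$ we have $2^{-j-2}\le r(z_\theta)\le2^{2-j}$ and
\[
1-\re z_\theta\ge(1-\epsilon)\,u_j2^{-j}(1-\cos1)\ge u_j2^{-j}/3,
\]
so $\delta(z_\theta)\ge u_j/12$. As $N2^{-j}\ge32$, we also have
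\begin{equation}\label{eq:count}
|\Theta_j|\ge N2^{-j}/\pi-2\ge N2^{-j}/4 .
\end{equation}

\emph{The function.} Let $\phi_{\gamma j}(x)=|\Theta_j|^{-1}\sum_{\theta\in\Theta_j}e^{\im\theta x}$ on $\mathcal{C}_\gamma$, and zero elsewhere. It is real and centered, and it equals $1$ at the origin $0_\gamma$ of the cycle. By \eqref{eq:count},
\[
\|\phi_{\gamma j}\|_2^2=\m(\mathcal{C}_\gamma)/|\Theta_j|\le16\,q_\gamma2^j .
\]
Hence $f_{\gamma j}=c_{\gamma j}(I-P)\phi_{\gamma j}$ satisfies
\[
\|f_{\gamma j}\|_2^2\le256\,q_\gamma c_{\gamma j}^22^{-j},\qquad \|f_{\gamma j}\|_\circ^2\le64\,q_\gamma c_{\gamma j}^2,\qquad \sup|f_{\gamma j}|\le4c_{\gamma j}2^{-j}.
\]
These functions are spanned by disjoint sets of orthogonal eigenfunctions. So $f=\sum_{\gamma,j}f_{\gamma j}$ converges in $L^2(\m)$ and in $\|\cdot\|_\circ$, and (i) and (ii) hold. Since $f\ne0$ and all $|z_\theta|<1$, we have $\sigma^2>0$.

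\emph{The peaks.} The sum $g=\sum_{\gamma,j}c_{\gamma j}\phi_{\gamma j}$ has finitely many nonzero terms at each state, and $g(0_\gamma)=H_\gamma$. Applying \eqref{eq:cob} to finite sums and passing to the limit in probability gives $S_k=M_k+g(\xi_0)-g(\xi_k)$. By \eqref{eq:doob},
\begin{equation}\label{eq:peak}
S_n^*\ge\max_{k\le n}g(\xi_k)-O_{\pro}(\sqrt n).
\end{equation}

Lift the walk on $\mathcal{C}_\gamma$ to $\znum$. Its mean step is at least $1/2$, and its only upward step is $+1$. By Wald's identity, it reaches a multiple of $N_\gamma$ in expected time at most $2N_\gamma$ from any starting point. The returns to $o$ are decided independently of the steps, so a visit to $\mathcal{C}_\gamma$ reaches $0_\gamma$ with probability at least $1-2N_\gamma\epsilon_\gamma=1/2$.

The excursions between successive visits to $o$ are independent and identically distributed. With probability tending to one, at least $\lfloor\m(o)n/2\rfloor$ of them are completed by time $n$. Uniformly in $h$, it follows that
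\[
\pro\Big(\max_{k\le n}g(\xi_k)<h\Big)\le o(1)+\exp\Big(-\frac12\lfloor\m(o)n/2\rfloor\sum_{\gamma:\,H_\gamma\ge h}q_\gamma\Big).
\]
Together with \eqref{eq:peak}, this proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}(b)}

Choose $K_l\ge1$ with $K_l\to\infty$ and $\sum_{l\in\Ex}K_l^3y_l^2/l<\infty$. After removing finitely many levels, we may assume that $l\ge10$ and $K_l^3y_l^2\le l$ on $\Ex$, and that $\sum_{l\in\Ex}l2^{-l/5}\le1/2$. Take $\Gamma=\Ex$ and
\[
A_l=[3l/5,\,4l/5]\cap\nnum,\qquad q_l=K_l2^{-l},\qquad u_{lj}=0,\qquad c_{lj}=K_ly_l2^{l/2}/|A_l| .
\]
Since $|A_l|\ge l/10$, we have $\sum_jq_lc_{lj}^2\le10K_l^3y_l^2/l$. Also $q_l2^{\max A_l}\le l2^{-l/5}$, so \eqref{eq:data} holds.

Proposition \ref{prop:chain}(ii) gives $\sup|f|\le4\sup_ll2^{-l/10}<\infty$. If $\ell(n)=l\in\Ex$, then $H_l\ge K_ly_l\sqrt n$ and $nq_l\ge K_l/2$. The assertion follows from part (iii) with $\lambda=K_ly_l$.\qed

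\subsection{Proof of Theorem \ref{thm:K}(b)}

We first turn $\mu$ into a random choice of jump intensities, and then assign one cycle to each suitable outcome.

\emph{Step 1: normalization of the shells.} Recall that $\nu=\mu/r$ is finite and that $\delta>2^{-j-1}$ on $D_j$. Let $\tau_j$ be the smallest $\tau\ge0$ with $\int_{D_j}(\delta+\tau)^{-2}d\nu\le1$. Define
\[
\rho_j=(\delta+\tau_j)^{-2}\,\nu|_{D_j},\qquad I_j=\int_{D_j}\frac{d\nu}{\delta+\tau_j}=\int(\delta+\tau_j)\,d\rho_j .
\]
The measure $\rho_j$ has mass at most one, and exactly one if $\tau_j>0$. Hence $\tau_j\le I_j$. If $\sum_jI_j$ were finite, Assumption \ref{as:K} would hold. Therefore $\sum_jI_j=\infty$.

\emph{Step 2: random intensities.} Independently for each $j$, draw a point $\zeta_j$ from $\rho_j$ and set $V_j=\delta(\zeta_j)+\tau_j$. With the remaining probability $1-\rho_j(D_j)$, draw no point and set $V_j=0$. Then
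\[
\E V_j=I_j,\qquad \E V_j^2=\nu(D_j).
\]
Choose $j_0$ with $\sum_{j\ge j_0}\nu(D_j)\le1/512$. For $j\ge j_0$ we have $I_j\le\nu(D_j)^{1/2}<1/16$. We can therefore cut $\{j\ge j_0\}$ into infinitely many consecutive finite blocks $B$ with $1/8\le\sum_{j\in B}I_j\le3/16$. By Chebyshev's inequality, $\sum_{j\in B}V_j\in[1/16,1/4]$ with probability at least $1/2$.

Let $U_j$ be $V_j$ rounded down to an integer power of two, with $U_j=0$ if $V_j=0$. Each $U_j$ takes finitely many values, and for each block
\begin{equation}\label{eq:good}
\pro\Big(\frac1{32}\le\sum_{j\in B}U_j\le\frac14\Big)\ge\frac12 .
\end{equation}

\emph{Step 3: the cycles.} Group the blocks into consecutive batches, the $k$th of which contains $k^3$ blocks. Let $J_k$ be the largest index in this batch, and put
\[
n_k=k\,2^{J_k+k+1},\qquad h_k=k\sqrt{n_k}.
\]
Let $\Gamma$ consist of the pairs $\gamma=(B,u)$, where $B$ is a block and $u=(u_j)_{j\in B}$ is a value taken by $(U_j)_{j\in B}$ with positive probability and with $1/32\le\sum_ju_j\le1/4$. If $B$ lies in batch $k$, set
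\[
A_\gamma=B,\qquad u_{\gamma j}=u_j,\qquad c_{\gamma j}=h_ku_j,\qquad q_\gamma=h_k^{-2}\,\pro\big((U_j)_{j\in B}=u\big).
\]
Batch $k$ contributes at most $k^32^{J_k}/h_k^2=2^{-k-1}$ to the second sum in \eqref{eq:data}. For each $j$, we have $\sum_\gamma q_\gamma c_{\gamma j}^2\le\E U_j^2\le\nu(D_j)$. Thus \eqref{eq:data} holds, and Proposition \ref{prop:chain} provides a countable admissible pair.

Every cycle in batch $k$ has $H_\gamma\ge k\sqrt{n_k}/32$. By \eqref{eq:good}, the sum of $n_kq_\gamma$ over these cycles is at least $k/2$. Part (iii) of the proposition gives $S^*_{n_k}/\sqrt{n_k}\ip\infty$.

\emph{Step 4: comparison of the spectral measures.} Let $w$ be regular. For $u>0$, let $w_j(u)$ be the supremum of $w$ over $\{2^{-j-2}\le r\le2^{2-j},\ \delta\ge u/12\}$, and let it be zero if this set is empty. On the event $\{U_j>0\}$ we have $\zeta_j\in D_j$ and $U_j\ge\delta(\zeta_j)/2$. Regularity with $c=24$ gives $w_j(U_j)\le Cw(\zeta_j)$. By Proposition \ref{prop:chain}(i),
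\begin{align*}
\int w\,d\mu_f&\le256\sum_j2^{-j}\,\E\big[U_j^2\,w_j(U_j);\,U_j>0\big]\le256\,C\sum_j2^{-j}\int(\delta+\tau_j)^2\,w\,d\rho_j\\
&=256\,C\sum_j2^{-j}\int_{D_j}w\,d\nu\le256\,C\int w\,d\mu .
\end{align*}
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:circle}}

We construct a bounded sequence in $\mathcal{X}$ with increasingly high peaks, and then use a category argument.

Let $a/N$ be a fraction in lowest terms with $|\beta-a/N|<N^{-2}$ and $l=\ell(N)\ge30$. There are such fractions with arbitrarily large $N$. For an integer $k$ with $|k|<N/2$, let $\theta_k\in(-\pi,\pi]$ be congruent to $2\pi ka/N$ modulo $2\pi$. These numbers run through all multiples of $2\pi/N$ in $(-\pi,\pi)$. For $j\in A_l=[3l/5,4l/5]\cap\nnum$, put
\[
\mathcal{K}_j=\{k:|k|<N/2,\ 2^{-j}<|\theta_k|\le2^{1-j}\}.
\]
Since $N2^{-j}\ge32$, the count in \eqref{eq:count} gives $|\mathcal{K}_j|\ge N2^{-j}/4$. For $k\in\mathcal{K}_j$, the eigenvalue $z_k$ of $e^{2\pi\im kx}$ satisfies $r(z_k)\le|\theta_k|+\pi/N\le2^{2-j}$. Define the real trigonometric polynomials
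\[
g^{(N)}(x)=\sqrt{\frac Nl}\,\sum_{j\in A_l}\frac1{|\mathcal{K}_j|}\sum_{k\in\mathcal{K}_j}e^{2\pi\im kx},\qquad f^{(N)}=(I-P)g^{(N)}.
\]
The preceding bounds give
\[
\|f^{(N)}\|_\circ^2\le16,\qquad \|f^{(N)}\|_\infty\le8\sqrt N\,2^{-3l/5}\le8,\qquad \|g^{(N)}\|_2^2\le N .
\]

On the arc $\mathcal{J}=\{|x|\le1/(4N)\}$, each exponential has real part at least $1/2$, so $g^{(N)}\ge\sqrt{Nl}/20$ there. For $0<k\le N/2$, the distance from $k\beta$ to $\znum$ exceeds $1/(2N)$. Hence the arcs $\mathcal{J}-k\beta$, $0\le k\le N/2$, are disjoint, and their union has measure at least $1/4$.

The underlying walk on $\znum$ is independent of $\xi_0$. By Markov's inequality, it reaches $\lfloor N/2\rfloor$ by time $n=\lceil N/(2\varrho-1)\rceil$ with probability at least $1/2$. So the chain visits $\mathcal{J}$ by time $n$ with probability at least $1/8$. By Lemma \ref{lem:mart}, for every $\lambda>0$,
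\begin{equation}\label{eq:circ}
\liminf_{N\to\infty}\pro\big(S_n^*(f^{(N)})>\lambda\sqrt n\big)\ge1/8 .
\end{equation}

For $\lambda\in\nnum$, the set
\[
F_\lambda=\Big\{f\in\mathcal{X}:\sup_n\pro\big(S_n^*(f)>\lambda\sqrt n\big)\le1/20\Big\}
\]
is closed. Suppose it contained a ball. By taking differences, we would have $\sup_n\pro(S_n^*(f)>2\lambda\sqrt n)\le1/10$ for all $f$ in a ball around zero. A fixed multiple of every $f^{(N)}$ lies in that ball, which contradicts \eqref{eq:circ}. So each $F_\lambda$ is nowhere dense. Their union contains every $f$ for which $S_n^*/\sqrt n$ is bounded in probability.\qed

\section{Proofs of the remaining statements in Sections \ref{sec3} and \ref{sec4}}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Suppose (ii) holds, with $C\ge1$. Then $(\delta+\tau_j)^{-1}\le Cwr$ on $D_j$. So $\int w\,d\mu_f<\infty$ implies Assumption \ref{as:K}, and Theorem \ref{thm:K}(a) gives (i).

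Suppose (ii) fails, and put $v=1/(wr)\le1$. Then $\sum_j\sup_{D_j}(v-4^k\delta)_+=\infty$ for every $k\ge1$. We can therefore choose disjoint finite sets $\mathcal{I}_k$ of indices and points $z_j\in D_j$, $j\in\mathcal{I}_k$, such that $v_j=v(z_j)$ satisfies
\[
v_j>4^k\delta(z_j),\qquad 4^k\le\sum_{j\in\mathcal{I}_k}v_j\le2\cdot4^k .
\]
Let $\nu$ put mass $8^{-k}v_j^2$ at $z_j$ for $j\in\mathcal{I}_k$, and let $\mu=r\nu$. Then
\[
\nu(\disc)\le\int w\,d\mu=\sum_k8^{-k}\sum_{j\in\mathcal{I}_k}v_j<\infty .
\]
For $j\in\mathcal{I}_k$ and every $\tau\ge0$, we have
\[
\tau+\frac{8^{-k}v_j^2}{\delta(z_j)+\tau}\ge4^{-k}v_j .
\]
Indeed, either $\tau\ge4^{-k}v_j$, or the fraction exceeds $2^{-k-1}v_j$. The right-hand sides add up to at least $1$ over each $\mathcal{I}_k$, so $\mu$ violates Assumption \ref{as:K}. Theorem \ref{thm:K}(b) now gives a countable pair for which (i) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
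In case (a), condition (ii) of Theorem \ref{thm:weights} reads $1/\omega(1/r)\le C\delta+\tau_j$ on $D_j$. If the series converges, take $\tau_j=1/\omega(2^{j-1})$. Conversely, a point of $D_j$ on the unit circle has $\delta\le2^{-j}$, so (ii) gives $1/\omega(2^j)\le C2^{-j}+\tau_j$.

In case (b), condition (ii) reads $1/\omega(1/\delta)\le C\delta+\tau_j$. It holds with $\tau_j=0$ if $\inf_{x\ge1}\omega(x)/x>0$. Conversely, each value $\delta\in(0,1]$ is attained in $D_j$ for all large $j$. Letting $j\to\infty$ gives $\omega(x)\ge x/C$ for $x\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
We have $\sqrt n(\bar X_n-\vartheta)=W_n(1)$. By Theorem \ref{thm:Lp} and the continuous mapping theorem,
\[
\frac{|W_n(1)|}{\|B_n\|_{L^p}}\wc\frac{|\BM(1)|}{\|\BM^\circ\|_{L^p}} .
\]
The limit has a continuous distribution, because $\BM(1)$ is independent of $\BM^\circ$.
\end{proof}

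\begin{proof}[Proof of Theorem \ref{thm:cusum}]
The first assertion follows from Theorems \ref{thm:thin}(a) and \ref{thm:K}(a). For the second, take the pair from Theorem \ref{thm:thin}(b) with $y_l=1$. We have $\|B_n\|_\infty\ge S_n^*/\sqrt n-|W_n(1)|$, and $W_n(1)$ is bounded in probability by Theorem \ref{thm:Lp}. Hence the test statistic tends to infinity in probability along the stated sample sizes.
\end{proof}

\end{document}
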